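# Conformal welding and the Rényi divergences of an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the states of an interval that are obtained from the vacuum of a conformal field theory by a change of coordinate. We compute the $L^p$ norm of any product of positive powers of their densities. Its logarithm is $-c/48\pi$ times the Dirichlet energy of a conformal welding of strips. The proof applies to every conformal net and uses neither replicas nor a cutoff. It yields the fidelity and all Petz, sandwiched and $\alpha$-$z$ Rényi divergences of order $\alpha<1$ between such states. We then turn to thermal states. We prove a formula for their fidelity that was recently obtained by an unproved continuation in the replica index. We also compute their sandwiched divergences of order $\alpha>1$ and find the exact order at which these become infinite.

## 1 Introduction

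Two-dimensional conformal field theory has long been the place where questions about information in quantum fields receive exact answers. The algebra of an interval has no trace, so the meaningful quantities compare two states. The oldest is Araki's relative entropy [1]. It is the order one member of the family of Rényi divergences, which contains the fidelity and governs the error exponents of hypothesis testing [2]. These divergences are now defined on any von Neumann algebra [3, 4, 5].

Their computation has lagged behind. A natural class of states consists of the images of the vacuum under diffeomorphisms, and it includes thermal states restricted to an interval. For such states, Hollands [6] and Panebianco [7] obtained the relative entropy with respect to the vacuum. Other orders involve fractional powers of non-commuting operators, and have been approached through the replica method [8], often in a short interval expansion [9]. Recently X. Zhang and J. Zhang [10] computed the replica moments of two thermal states at integer index and continued them to a closed formula for the fidelity. They point out that the continuation is not proved.

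This paper has two parts.

The first does not involve temperature. We attach a strip to each power of a density, weld the strips together, and show that the norm of the product is determined by the uniformizing map. This is formula (5), and it gives every $\alpha$-$z$ divergence with $\alpha<1$. To prove it, we realize the Virasoro algebra inside the current algebra, where raising the central charge only inserts Weyl operators between the factors. A Wick formula removes them at the price of a Dirichlet integral. Comparing a theory with its tensor square then fixes the remaining unknown.

The second part concerns thermal states. We prove the fidelity formula of [10] and its extension to all real indices. We also determine the sandwiched divergences of order $\alpha>1$, including the range in which they are finite. For general pairs of states we do not treat $\alpha>1$.

Several ingredients come from elsewhere. Fewster and Hollands [11] used welding to compute vacuum expectation values of diffeomorphisms. Our energy is a version of the Dirichlet integral that Y. Wang identified with the Loewner energy [12]. The embedding in the current algebra is due to Buchholz and Schulz-Mirbach [13]. The picture of powers of a density as wedges, which negative powers cut out, is familiar from path integrals [8, 14].

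## 2 Local states and their divergences

This section fixes notation and collects the results that we quote.

### 2.1 Coherent states

Let $\mathcal A$ be an irreducible diffeomorphism covariant local net on the circle. Write $\omega$ for its vacuum state, $U$ for the projective representation of the diffeomorphisms, and $c>0$ for the central charge. Unitarity forces $c\ge 1/2$.

Fix an interval $I$ and put $M=\mathcal A(I)$. A Möbius map identifies $I$ with a half-line, whose points we write $e^u$. The modular group of $\omega$ on $M$ acts by translations of $u$. The unitaries $U(\gamma)$ with $\gamma$ supported in $I$ generate the Virasoro subalgebra of $M$. This subalgebra, together with the restriction of $\omega$ and the $U(\gamma)$ up to phases, depends only on $c$ [15, Prop. 3.5].

Let $\mathcal G$ be the group of smooth increasing diffeomorphisms $\varphi$ of the $u$-line with $\log\varphi'\in H^1(\mathbb R)$. For $A$ localized in a compact subinterval of $I$, set
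$$\omega_\varphi(A)=\omega\big(U(\gamma)AU(\gamma)^*\big),$$
where $\gamma$ is any diffeomorphism of the circle that agrees with $\varphi$ on that subinterval. We call $\omega_\varphi$ the state with coordinate $\varphi$. If $\varphi$ extends to a diffeomorphism of the circle, $\omega_\varphi$ is a faithful normal state of $M$.

The thermal state at inverse temperature $\beta$ on a light ray is the geometric KMS state, obtained from the vacuum through $x\mapsto e^{2\pi x/\beta}$ [16]. On $I=(0,\ell)$ it is the state with coordinate
$$u_\beta(x)=\log\frac{\sinh(\pi x/\beta)}{\sinh(\pi(\ell-x)/\beta)},\tag{1}$$
because $e^{u_\beta}$ is a Möbius function of $e^{2\pi x/\beta}$. Here $u=u_\infty(x)=\log\frac{x}{\ell-x}$, and $u_\beta\circ u_\infty^{-1}\in\mathcal G$.

### 2.2 Densities

We work in the Haagerup spaces $L^p(M)$, $0<p\le\infty$ [17]. A normal state has a density in $L^1(M)$, and the $s$-th power of a density lies in $L^{1/s}(M)$. We write $\rho_0$ for the density of $\omega$. Besides Hölder's inequality and duality, we need four facts.

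* **(i)** If a subalgebra $N\subset M$ is invariant under the modular group of $\omega$, then $L^p(N)$ embeds isometrically in $L^p(M)$. The embedding respects products, powers and the density of $\omega$ [18, Sect. 2].
* **(ii)** Densities, their powers, products and $L^p$ norms factorize on tensor products [5].
* **(iii)** Let $H$ be self-adjoint and affiliated with $M$, with law $\mu$ in the state $\omega$. For $2\le p<\infty$, the map $b\mapsto b(H)\rho_0^{1/p}$ is a contraction from $L^p(\mu)$ to $L^p(M)$. This follows from the evident cases $p=2,\infty$ by Kosaki's interpolation theorem [19].
* **(iv)** For $0<s<1$, the map $\rho\mapsto\rho^s$ is norm continuous from $L^1(M)_+$ to $L^{1/s}(M)$ [20].

For $0<\alpha<1$ and $z>0$, the $\alpha$-$z$ divergence is
$$D_{\alpha,z}(\rho\|\sigma)=\frac{2z}{\alpha-1}\log\big\|\sigma^{\frac{1-\alpha}{2z}}\rho^{\frac{\alpha}{2z}}\big\|_{2z}.\tag{2}$$
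The Petz divergence is the case $z=1$, and the sandwiched divergence is the case $z=\alpha$. The fidelity $F=\|\sigma^{1/2}\rho^{1/2}\|_1$ satisfies $\|\rho-\sigma\|_1\le2\sqrt{1-F^2}$.

For $\alpha>1$ put $b=(\alpha-1)/2\alpha$. The sandwiched divergence is
$$\widetilde D_\alpha(\rho\|\sigma)=\frac{\alpha}{\alpha-1}\log\|Y\|_\alpha\quad\text{if }\rho=\sigma^bY\sigma^b,\ Y\in L^\alpha(M),\tag{3}$$
and is infinite if there is no such $Y$. It is nondecreasing in $\alpha$ [3, 4].

## 3 Connection with conformal welding

Take $\varphi_1,\dots,\varphi_n\in\mathcal G$ and $s_1,\dots,s_n>0$, and put $s=\sum s_j$. Let $y_0=0$ and $y_j=2\pi(s_1+\dots+s_j)$. Cut the strip $S=\{0\le\operatorname{Im}w\le2\pi s\}$ into the strips $S_j=\{y_{j-1}\le\operatorname{Im}w\le y_j\}$. Now glue the point $\varphi_j(u)+iy_j$ of $S_j$ to the point $\varphi_{j+1}(u)+iy_j$ of $S_{j+1}$. This gives a surface $\Sigma$ with $n-1$ seams, each parametrized by $u$.

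The maps $u+iy\mapsto\varphi_j(u)+iy$ form a quasiconformal homeomorphism from $S$ to $\Sigma$. By the measurable Riemann mapping theorem [21], there is a conformal map $f=(f_j)$ of $\Sigma$ onto $S$ that preserves the two ends. It is unique up to a real translation. Since the gluing is smooth, each $f_j$ is smooth up to the seams, with nonzero derivative. Define the energy
$$\mathcal E=\sum_{j=1}^n\iint_{S_j}\Big|\frac{f_j''}{f_j'}+f_j'-1\Big|^2dA.\tag{4}$$

Our main result is the following.

> *For every conformal net of central charge $c$ and all $\varphi_1,\dots,\varphi_n\in\mathcal G$, the states $\omega_{\varphi_j}$ extend to normal states of $M$. For all $s_j>0$ the energy is finite, and the densities $\rho_j$ satisfy*
> $$\big\|\rho_1^{s_1}\rho_2^{s_2}\cdots\rho_n^{s_n}\big\|_{1/s}=\exp\Big(-\frac{c}{48\pi}\,\mathcal E\Big).\tag{5}$$

Thus the energy measures exactly the loss in Hölder's inequality. Taking $s_1=(1-\alpha)/2z$ and $s_2=\alpha/2z$ gives
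$$D_{\alpha,z}(\rho_2\|\rho_1)=\frac{z}{1-\alpha}\,\frac{c}{24\pi}\,\mathcal E,\qquad 0<\alpha<1,\ z>0.\tag{6}$$

In the variable $e^w$ the strips become wedges, and (4) is the Dirichlet integral of the logarithm of the derivative of the uniformizing map. For $s_1=s_2=1/2$ the welded wedge is a slit plane, and $\mathcal E/\pi$ is Wang's expression for the Loewner energy of the seam [12].

Until the end of Section 5 we assume that each $\varphi_j$ is the identity outside a compact set. Appendix B removes this restriction. We also assume $s_j<1$, since cutting a strip into thinner ones with the same coordinate changes neither side of (5).

The two ends of $\Sigma$ are then straight half-strips. By Schwarz reflection, $f_j(w)-w$ converges exponentially at each end, with its derivatives, to a real constant independent of $j$. We normalize the constant to be $0$ on the left and call it $\delta$ on the right. Put
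$$G_j=\log f_j'+f_j-w,\qquad k_j(u)=\log\varphi_j'(u)+\varphi_j(u)-u,\qquad h_j=k_j-k_{j+1},$$
with $\log f_j'\to0$ at the ends. The function $G=(G_j)$ is real on the boundary of $\Sigma$. Differentiating the gluing relation gives $f_j'\varphi_j'=f_{j+1}'\varphi_{j+1}'$, and therefore
$$G_{j+1}-G_j=h_j\quad\text{on the $j$-th seam}.\tag{7}$$

The jumps are real, so $v=\operatorname{Im}G$ belongs to $H^1_0(\Sigma)$. Writing $\mathcal D(v)=\iint|\nabla v|^2$, we have $\mathcal E=\mathcal D(v)$. The Cauchy–Riemann equations and Stokes' formula give
$$\iint_\Sigma\nabla v\cdot\nabla\xi=-\sum_j\int_{\text{seam }j}\xi\,dh_j\qquad\text{for all }\xi\in H^1_0(\Sigma).\tag{8}$$
In other words, $\mathcal E$ is the electrostatic energy of the charges $dh_j$ in a grounded strip.

## 4 A Wick formula for the current algebra

### 4.1 Background

In this section $\mathcal A$ is the $U(1)$ current net, which has $c=1$. The algebra $M$ is generated by the Weyl operators $W(g)=e^{iJ(g)}$, where $g$ is a real function of $u$. With $\hat g(k)=(2\pi)^{-1/2}\int e^{iku}g\,du$, they satisfy
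$$W(g_1)W(g_2)=e^{-\frac i2\int g_1dg_2}\,W(g_1+g_2),\qquad\omega(W(g))=e^{-\frac12B(g,g)},\tag{9}$$
$$B(g_1,g_2)=\int\frac{k}{1-e^{-2\pi k}}\,\hat g_1(-k)\hat g_2(k)\,dk .$$
By strong continuity, $W(g)\in M$ is defined for all real $g\in H^{1/2}(\mathbb R)$. Diffeomorphisms act by $U(\varphi)^*W(g)U(\varphi)=W(g\circ\varphi)$, and $\rho_0^{it}W(g)\rho_0^{-it}=W(g(\cdot+2\pi t))$.

The law of $J(g)$ in the vacuum is Gaussian with variance $B(g,g)$. By (iii), for $0<t\le1/2$ the function $\eta\mapsto W(\eta g)\rho_0^t$ extends to an entire function with values in $L^{1/t}(M)$. We denote its value at $\eta=i$ by $W(ig)\rho_0^t$. Again by (iii), this value tends to $\rho_0^t$ as $g\to0$ in $H^{1/2}$.

The same holds for $\rho_0^tW(\eta g)$. Splitting $\rho_0^t$ into two halves, we can therefore put complex Weyl operators on both sides of $\rho_0^t$ whenever $t<1$.

### 4.2 One strip

Let $0<t<1$. Let $a+iv$ be holomorphic and of class $H^1$ in a strip of height $2\pi t$. Denote its traces on the bottom by $a^-,v^-$ and on the top by $a^+,v^+$. Then
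$$W(iv^-)\,\rho_0^t\,W(-iv^+)=e^{\frac12\mathcal D(v)}\;W(-a^-)\,\rho_0^t\,W(a^+).\tag{10}$$
The proof is a Gaussian computation, given in Appendix A. The operators on the right are unitary, so the scalar carries all the information about the norm.

Conjugating by $U(\varphi_j)$ gives the same identity for $\rho_j=U(\varphi_j)^*\rho_0U(\varphi_j)$, with the four traces composed with $\varphi_j$. This is precisely the parametrization by which $S_j$ is glued to its neighbours.

### 4.3 Several strips

We claim that for every real $\lambda$,
$$\big\|\rho_1^{s_1}W(\lambda h_1)\rho_2^{s_2}\cdots W(\lambda h_{n-1})\rho_n^{s_n}\big\|_{1/s}=e^{-\frac12\lambda^2\mathcal E}\,\big\|\rho_1^{s_1}\cdots\rho_n^{s_n}\big\|_{1/s}.\tag{11}$$

We would like to apply (10) to $-\lambda G$, but $G$ tends to $\delta$ at the right end and need not be square integrable. For large $L$ we use instead
$$G^L=G-\frac\delta2\Big(1+\tanh\frac fL\Big).$$
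The correction is holomorphic on all of $\Sigma$, so $G^L$ has the same jumps (7) as $G$. Moreover $G^L$ is of class $H^1$ on each strip.

The imaginary part of the correction and its gradient are $O(L^{-1}e^{-2|\operatorname{Re}f|/L})$, so their $L^2$ norms are $O(L^{-1/2})$. Hence $v^L=\operatorname{Im}G^L$ tends to $v$ in $H^1(\Sigma)$. In particular $\mathcal D(v^L)\to\mathcal E$, and the traces of $v^L$ on the boundary of $\Sigma$ tend to zero in $H^{1/2}$.

Apply (10) to $-\lambda G^L$ on each $S_j$, and multiply the $n$ identities in order.

On the left, the two traces of $v^L$ on a seam coincide, and the corresponding Weyl operators cancel. Indeed
$$\big(\rho_j^{s_j/2}W(-\eta g)\big)\big(W(\eta g)\rho_{j+1}^{s_{j+1}/2}\big)=\rho_j^{s_j/2}\rho_{j+1}^{s_{j+1}/2}$$
holds for real $\eta$, hence for $\eta=i$. Only the two outer Weyl operators survive. By Section 4.1 and Hölder's inequality, the left side tends to $\rho_1^{s_1}\cdots\rho_n^{s_n}$ as $L\to\infty$.

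On the right, by (7) and (9), the two unitaries that meet on the $j$-th seam combine into $W(\lambda h_j)$ up to a phase. The two outer unitaries do not affect the norm. The norm of the right side is therefore $e^{\lambda^2\mathcal D(v^L)/2}$ times the left side of (11). Letting $L\to\infty$ proves (11).

## 5 The dependence on the central charge

Return to an arbitrary net. Since $\rho_j^{s_j}=U(\varphi_j)^*\rho_0^{s_j}U(\varphi_j)$, fact (i) allows us to compute the left side of (5) in the Virasoro subalgebra. For fixed $\varphi_j$ and $s_j$, it is thus a number $N_c$ that depends on the net only through $c$. It is nonzero because the $\rho_j$ are faithful. The net $\mathcal A\otimes\mathcal A$ has central charge $2c$, so (ii) gives
$$N_{2c}=N_c^2.\tag{12}$$

To get a second relation we use the following theorem [13, Sect. 4], also stated in [22, Sect. 3.2]. In the current net on the line, let $T=\frac12{:}J^2{:}$ and
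$$T_\lambda(g)=T(g)+\lambda J(g'),$$
where the derivative is taken in the line coordinate $x=e^u$. The unitaries $e^{iT_\lambda(g)}$ generate a dilation covariant subnet. On the cyclic subspace of the vacuum, it is the restriction to the line of a Virasoro net in its vacuum representation, with stress tensor $T_\lambda$.

In our normalization the two-point function of $J$ is $-1/(2\pi x^2)$, and that of a stress tensor is $c/(8\pi^2x^4)$. The central charge of $T_\lambda$ is therefore
$$c=1+24\pi\lambda^2 .$$
The vacuum is separating for $M$, so the part of this subnet localized in $I$ is a copy of the Virasoro algebra of $I$, and (i) applies to it.

In this copy, a compactly supported diffeomorphism $\gamma$ of the half-line is represented, up to a phase, by
$$V(\gamma)=U(\gamma)\,W(\lambda\log\gamma').$$
To see this, note first that $V$ is a projective representation, by the chain rule. For the flow $\gamma_t$ of a vector field $g$, Trotter's formula and the identity $\int_0^tg'\circ\gamma_r\,dr=\log\gamma_t'$ show that $V(\gamma_t)$ equals $e^{itT_\lambda(g)}$ up to a phase. Finally, such flows generate the group, which is simple.

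If $\gamma_j(e^u)=e^{\varphi_j(u)}$, then $\log\gamma_j'(e^u)=k_j(u)$. Hence
$$V(\gamma_j)^*\rho_0^{s_j}V(\gamma_j)=W(-\lambda k_j)\,\rho_j^{s_j}\,W(\lambda k_j),$$
where $\rho_j$ is the density in the current net. The norm of the product of these operators is $N_c$ by (i), and it is also the left side of (11). We obtain
$$N_c=e^{-(c-1)\mathcal E/48\pi}\,N_1,\qquad c\ge1.$$

Put $c=2$ and compare with (12). Since $N_1\neq0$, we find $N_1=e^{-\mathcal E/48\pi}$. This proves (5) for $c\ge1$. If $c<1$, then $2c\ge1$ and (12) gives (5) again. Together with Appendix B, this completes the proof of the main result.

In a two-dimensional theory, the algebra of a double cone contains the tensor product of two Virasoro algebras as a modular invariant subalgebra. By (i) and (ii), the two chiralities contribute additively to the logarithm of the norm. The formulas below are written for one chirality.

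## 6 An application to thermal states

### 6.1 The fidelity

Let $\rho_1,\rho_2$ be the thermal states on $(0,\ell)$ at inverse temperatures $\beta_1,\beta_2<\infty$, and take $s_1=s_2=1/2$. The maps $w=u_{\beta_j}(x)+i\pi$ identify $S_1$ and $S_2$ with
$$\Delta_1=\{-\beta_1/2<\operatorname{Im}x<0\},\qquad\Delta_2=\{0<\operatorname{Im}x<\beta_2/2\}.$$
The gluing is the identity on $(0,\ell)$. So $\Sigma$ is the strip $-\beta_1/2<\operatorname{Im}x<\beta_2/2$, slit along $(-\infty,0]$ and $[\ell,\infty)$.

Let $\kappa,\theta_1,\theta_2>0$ be the unique solution of
$$\beta_1\sinh\theta_1=\beta_2\sinh\theta_2=\kappa,\qquad\beta_1\theta_1+\beta_2\theta_2=\pi\ell .$$
Put $C_\pm=\cosh\frac{\theta_1\pm\theta_2}2$ and $A=\cosh\theta_1+\cosh\theta_2=2C_+C_-$. Up to a change of variable, the following map is the one used in [10]:
$$x(\zeta)=\frac{\beta_1}{2\pi}\log\frac{1-\zeta e^{\theta_1}}{1-\zeta e^{-\theta_1}}+\frac{\beta_2}{2\pi}\log\frac{1+\zeta e^{\theta_2}}{1+\zeta e^{-\theta_2}}.\tag{13}$$
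Its derivative is
$$x'(\zeta)=-\frac{2\kappa A}{\pi}\,\frac{\zeta}{P_1P_2},\qquad P_1=1-2\zeta\cosh\theta_1+\zeta^2,\quad P_2=1+2\zeta\cosh\theta_2+\zeta^2 .$$
This is the Schwarz–Christoffel map of the upper half plane onto $\Sigma$, with $x(0)=0$ and $x(\infty)=\ell$. Hence $f=2\log\zeta$. The energy is evaluated by a contour integral in Appendix C:
$$\mathcal E=2\pi\Big[\Big(\frac{\beta_1}{\beta_2}+\frac{\beta_2}{\beta_1}\Big)\log\frac{C_+}{C_-}-2\log(C_+C_-)\Big].\tag{14}$$
By (5),
$$-\log F=\frac{c}{24\,\beta_1\beta_2}\Big[(\beta_1-\beta_2)^2\log C_+-(\beta_1+\beta_2)^2\log C_-\Big].\tag{15}$$
Since $(\beta_1\cosh\theta_1+\beta_2\cosh\theta_2)/(\beta_1+\beta_2)=C_+/C_-$, twice (15) is formula (5.7) of [10].

### 6.2 The Rényi fidelity

With a cutoff, the Rényi fidelity of index $p=r/2$ is $F_p=\|\tilde\rho_1^{1/2r}\tilde\rho_2^{1/2r}\|_r^r$, where $\tilde\rho_j=\rho_j^r/\operatorname{tr}\rho_j^r$. The modular flow of $\tilde\rho_j$ is that of $\rho_j$ run $r$ times faster. In the continuum we therefore *define* $\tilde\rho_j$ as the state with coordinate $\varphi_j/r$. After the common change of variable $u\mapsto ru$, these coordinates become $\varphi_j(r\,\cdot)/r\in\mathcal G$. So (5) applies, with welding map $f(rw)/r$.

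The geometry is symmetric under $w\mapsto-\bar w$. This reflection sends $f''/f'$ to minus its conjugate and $f'-1$ to its conjugate. The cross term in (4) therefore integrates to zero on each strip:
$$\mathcal E=\mathcal E_1+\mathcal E_2,\qquad\mathcal E_1=\sum_j\iint_{S_j}\Big|\frac{f_j''}{f_j'}\Big|^2,\quad\mathcal E_2=\sum_j\iint_{S_j}|f_j'-1|^2 .$$
The rescaled welding has energy $\mathcal E_1+\mathcal E_2/r^2$.

Let $d_j$ be the increase of $f_j(w)-w$ from the left end of $S_j$ to the right end. Truncate the strips at $|\operatorname{Re}w|=R$. The sums of the integrals of $|f_j'|^2$ (an area) and of $\operatorname{Re}f_j'$ both equal $\sum_j\pi(2R+d_j)+o(1)$. Thus $\mathcal E_2=-\pi(d_1+d_2)$.

From $x\sim-\kappa A\zeta^2/\pi$ at $\zeta=0$ and $\ell-x\sim-\kappa A/(\pi\zeta^2)$ at infinity, we get $d_j=2\log\big(\kappa A/(\beta_j\sinh\frac{\pi\ell}{\beta_j})\big)$. So for every real $r>0$,
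$$-\log F_p=\frac{c}{12}\Bigg[\frac{r\,\mathcal E}{4\pi}+\Big(r-\frac1r\Big)\log\frac{\kappa A}{\sqrt{\beta_1\beta_2\sinh\frac{\pi\ell}{\beta_1}\sinh\frac{\pi\ell}{\beta_2}}}\Bigg].\tag{16}$$
Twice this is formula (5.1) of [10]. At integer $p$, the agreement with the replica computation is an independent check of (5).

### 6.3 Orders above one

Let $\rho$ and $\sigma$ be thermal on $(0,\ell)$, at inverse temperatures $\beta$ and $\beta'$ in $(0,\infty]$. We shall prove the following.

> *If $\beta\ge\beta'$, then $\widetilde D_\alpha(\rho\|\sigma)$ is finite for all $\alpha>1$. If $\beta<\beta'$, it is finite exactly when*
> $$\tanh\frac{\pi\ell}{2\beta'}\,\cot\frac{\pi}{2\alpha}<\tan\frac{\pi\beta}{2\beta'}.\tag{17}$$
> *When finite, it equals*
> $$\widetilde D_\alpha(\rho\|\sigma)=\frac{\alpha}{\alpha-1}\,\frac{c}{24\pi}\,\mathcal E,\tag{18}$$
> *where $\mathcal E$ is the energy (4) of the maps $f_1,f_2$ constructed below.*

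When $\sigma$ is the vacuum, (17) is to be read as its limit $\ell\cot(\pi/2\alpha)<\beta$. For instance, the divergence of order two of a thermal state from the vacuum is finite exactly when $\ell<\beta$.

Put $b=(\alpha-1)/2\alpha$, $S_1=\{0\le\operatorname{Im}w\le2\pi b\}$ and $S_2=\{2\pi b\le\operatorname{Im}w\le\pi\}$. The set $u_{\beta'}^{-1}(S_1)$ is a lens based on $(0,\ell)$. In the variable $e^{2\pi(x-\ell/2)/\beta'}$ it is a circular segment whose arc is orthogonal to the unit circle. Its highest point is therefore of the form $\ell/2+it$, and (1) gives
$$\tan\frac{\pi t}{\beta'}=\tanh\frac{\pi\ell}{2\beta'}\,\cot\frac\pi{2\alpha}.$$
For $\beta'=\infty$ the lens is itself a circular segment, and $t=\frac\ell2\cot\frac\pi{2\alpha}$. The stated condition for finiteness is thus $t<\beta/2$.

Suppose that it holds. Then $f_1=u_\beta\circ u_{\beta'}^{-1}$ maps $S_1$ conformally into $\{0\le\operatorname{Im}w<\pi\}$. Let $f_2$ be the conformal map of $S_2$ onto the remaining part of this strip that preserves the ends and commutes with $w\mapsto-\bar w$. Define $\chi$ by
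$$f_2(\chi(u)+2\pi ib)=f_1(u+2\pi ib).$$

We first check that $\chi\in\mathcal G$. Near the left end, $f_1(w)-w$ is a holomorphic function of $e^w$. In the variable $e^{\alpha(w-2\pi ib)}$, the strip $S_2$ is a half plane, and the boundary of $f_2(S_2)$ is of class $C^{1,1/\alpha}$ near the origin. The Kellogg–Warschawski theorem [23, Thm. 3.6] gives $f_2'-1=O(e^{-|\operatorname{Re}w|})$, and the right end follows by symmetry. By Schwarz reflection, $f_1^{-1}\circ f_2$ extends to a neighbourhood of fixed width of the line $\operatorname{Im}w=2\pi b$. Cauchy's estimates now show that $\chi'-1$ and $\chi''$ decay exponentially.

Let $\tau$ be the density of the state with coordinate $\chi\circ u_{\beta'}$, and put $X=\sigma^b\tau^{1/2\alpha}\in L^2(M)$. The welding map of this product is $(f_1,f_2)$. For $\rho^{1/2}X$ we add below $S_1$ a strip with coordinate $u_\beta=f_1\circ u_{\beta'}$. The welding map is the identity on the new strip, so the energy does not change. By (5),
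$$\|\rho^{1/2}X\|_1=\|X\|_2=K,\qquad K=e^{-c\mathcal E/48\pi}.$$

Let $V$ be the partial isometry in the polar decomposition of $\rho^{1/2}X$. Then
$$K=\langle\rho^{1/2}V,X\rangle\le\|\rho^{1/2}V\|_2\,\|X\|_2\le K .$$
Equality forces $X=K\rho^{1/2}V$ and, since $\rho$ is faithful, $VV^*=1$. Therefore
$$\sigma^b\tau^{1/\alpha}\sigma^b=XX^*=K^2\rho .$$
So (3) holds with $Y=K^{-2}\tau^{1/\alpha}$, which proves (18).

Finally, let $\beta<\beta'$ and let $\alpha$ increase to the value $\alpha_c$ at which (17) becomes an equality. The top of $f_1(S_1)$ approaches $i\pi$. The image under $f_2$ of the middle vertical segment of $S_2$ therefore shrinks to that point. By Koebe's theorems, $f_2'\to0$ uniformly on compact subsets of the interior of the limiting strip. The symmetry used in Section 6.2 gives
$$\mathcal E\ge\iint_{S_2}|f_2'-1|^2,$$
and the right side tends to infinity by Fatou's lemma. Since $\widetilde D_\alpha$ is nondecreasing in $\alpha$, it is infinite for all $\alpha\ge\alpha_c$.

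## A Proof of identity (10)

Let $B_t$ be the form $B$ with an extra factor $e^{-2\pi tk}$ in the integrand. For real $g_0,g_1,g_2\in H^{1/2}$ and $0\le t\le 1$,
$$\operatorname{tr}\big(\rho_0^{1-t}W(g_0)W(g_1)\rho_0^tW(g_2)\big)=\exp\Big(-\frac12\sum_{i=0}^2B(g_i,g_i)-B(g_0,g_1)-B_t(g_0+g_1,g_2)\Big).\tag{19}$$
Indeed, both sides are continuous for $0\le\operatorname{Re}t\le1$ and holomorphic inside. They agree for imaginary $t$, by (9) and the form of the modular group.

For real $\eta$, put
$$Z(\eta)=W(a^-+\eta v^-)\,\rho_0^t\,W(-a^+-\eta v^+).$$
Stokes' formula gives $\int a^-dv^--\int a^+dv^+=\iint da\wedge dv=\mathcal D(v)$. By (9),
$$Z(\eta)=e^{\frac{i\eta}2\mathcal D(v)}\,W(a^-)\,\big[W(\eta v^-)\rho_0^tW(-\eta v^+)\big]\,W(-a^+).$$
So $Z$ extends to an entire function with values in $L^{1/t}(M)$, and (10) is the statement $Z(i)=\rho_0^t$.

Write $g^\pm=a^\pm+iv^\pm$. By analyticity in $\eta$, the number $\operatorname{tr}(\rho_0^{1-t}W(g_0)Z(i))$ is given by (19) with $g_1=g^-$ and $g_2=-g^+$, the forms being extended bilinearly. Holomorphy in the strip means that $\hat g^+(k)=e^{2\pi tk}\hat g^-(k)$. Hence
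$$B_t(\,\cdot\,,g^+)=B(\,\cdot\,,g^-),\qquad B(g^+,g^+)=B(g^-,g^-).$$
All terms in the exponent cancel except $-\frac12B(g_0,g_0)$, so that
$$\operatorname{tr}\big(\rho_0^{1-t}W(g_0)Z(i)\big)=\omega(W(g_0))=\operatorname{tr}\big(\rho_0^{1-t}W(g_0)\rho_0^t\big).$$
The elements $\rho_0^{1-t}W(g_0)$ span a dense subspace of the dual of $L^{1/t}(M)$. Therefore $Z(i)=\rho_0^t$.

## B Final steps for the proof of (5)

Let the $\varphi_j$ be arbitrary in $\mathcal G$, still with $s_j<1$. Pull $\Sigma$ back to $S$ by the maps $u+iy\mapsto\varphi_j(u)+iy$. The space $H^1_0(\Sigma)$ becomes $H^1_0(S)$, and the Dirichlet form becomes
$$\sum_j\iint_{S_j}\big(\xi_u^2/\varphi_j'+\varphi_j'\,\xi_y^2\big)\,du\,dy .$$
The coefficients are bounded above and below, and $k_j'=\varphi_j''/\varphi_j'+\varphi_j'-1\in L^2$. By the Poincaré and trace inequalities, (8) has a unique solution $v$. This solution and its energy $\mathcal E^*=\mathcal D(v)$ depend continuously on the functions $\log\varphi_j'\in H^1(\mathbb R)$. For compactly supported diffeomorphisms, $\mathcal E^*=\mathcal E$ by Section 3.

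Every $\varphi\in\mathcal G$ has compactly supported approximations $\varphi^{(m)}$ that equal $\varphi$ on $[-m,m]$ and satisfy $\log(\varphi^{(m)})'\to\log\varphi'$ in $H^1$. To build them, first cut off $\log\varphi'$ smoothly for $m\le|u|\le2m$. The resulting map is a translation near each end. Then undo these translations gradually over intervals of length $L$. This costs $O(L^{-1/2})$ in $H^1$, and $L$ may be taken as large as we wish.

By the case of (5) already proved, the fidelity of $\omega_{\varphi^{(m)}}$ and $\omega_{\varphi^{(m')}}$ is $e^{-c\mathcal E^*/48\pi}$. It tends to $1$ as $m,m'\to\infty$, because $\mathcal E^*$ is continuous and vanishes for two equal coordinates. These states therefore form a Cauchy sequence. Their limit is normal and agrees with $\omega_\varphi$ on every compact subinterval. By (iv) and Hölder's inequality, (5) passes to the limit with $\mathcal E^*$ in place of $\mathcal E$.

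It remains to show that $\mathcal E^*=\mathcal E$. Pull the welding maps $f^{(m)}$ back to $S$ and normalize them to fix $0$. They are uniformly quasiconformal, and their Beltrami coefficients converge uniformly. So they converge locally uniformly to the pull-back of $f$ [21]. Consequently $(G_j^{(m)})'\to f_j''/f_j'+f_j'-1$ locally uniformly inside $S_j$. On the other hand, $|(G_j^{(m)})'|=|\nabla v^{(m)}|$ converges locally in $L^2$ to $|\nabla v|$. Thus $|\nabla v|^2$ is the integrand of (4).

## C Proof of identity (14)

Here $G_j=\log(de^f/de^w)$. By (1) and (13),
$$G_j=\log(P_1P_2)+\Psi_j+\text{const},\qquad\Psi_j=2\log\sinh\frac{\pi(\ell-x)}{\beta_j}.$$
As a function of $\zeta$, $G_j$ is analytic on the closure of the region corresponding to $\Delta_j$. This includes the points $x=0,\ell,\pm\infty$, where the singularities of the two terms, if any, cancel. As in Section 3, $G_j$ is real on the boundary of $\Delta_j$ away from the seam. Stokes' formula gives
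$$\mathcal E=-\int_0^\ell v\,d(\Psi_2-\Psi_1).$$

Integrate $G_2\,d\Psi_2$ around $\Delta_2$ and take the imaginary part. The derivative $\Psi_2'$ is real on both boundary lines. It has residue $2$ at $\ell$ and tends to $\pm2\pi/\beta_2$ as $x\to\pm\infty$. Only the seam, the indentation at $\ell$ and the two ends contribute, and we find
$$\int_0^\ell v\,d\Psi_2=-\pi Q_2,\qquad Q_j=G_j(+\infty)+G_j(-\infty)-2G_j(\ell).$$
The mirror computation in $\Delta_1$ gives $\int_0^\ell v\,d\Psi_1=\pi Q_1$. Hence $\mathcal E=\pi(Q_1+Q_2)$.

To compute $Q_2$ we need the values of $\big|P_1P_2\sinh^2\frac{\pi(\ell-x)}{\beta_2}\big|$ at three points. At $x=\ell$ the value is $A^2\sinh^2\theta_2$. The ends $x=\pm\infty$ correspond to $\zeta=-e^{\pm\theta_2}$, where $P_1=2Ae^{\pm\theta_2}$ and
$$\frac{1-\zeta e^{\theta_1}}{1-\zeta e^{-\theta_1}}=e^{\theta_1}\Big(\frac{C_+}{C_-}\Big)^{\pm1}.$$
By (13), the product of the values at the two ends is $4A^2\sinh^4\theta_2\,(C_+/C_-)^{2\beta_1/\beta_2}$. Therefore
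$$Q_2=2\,\frac{\beta_1}{\beta_2}\log\frac{C_+}{C_-}-2\log(C_+C_-).$$
Exchanging the indices gives $Q_1$, and (14) follows.

## References

1. H. Araki, Relative entropy of states of von Neumann algebras, Publ. RIMS 11 (1976) 809.
2. V. Jakšić, Y. Ogata, C.-A. Pillet, R. Seiringer, Quantum hypothesis testing and non-equilibrium statistical mechanics, Rev. Math. Phys. 24 (2012) 1230002.
3. M. Berta, V. Scholz, M. Tomamichel, Rényi divergences as weighted non-commutative vector valued $L_p$-spaces, arXiv:1608.05317.
4. A. Jenčová, Rényi relative entropies and noncommutative $L_p$-spaces, arXiv:1609.08462.
5. S. Kato, Y. Ueda, A remark on non-commutative $L^p$-spaces, arXiv:2307.01790.
6. S. Hollands, Relative entropy for coherent states in chiral CFT, arXiv:1903.07508.
7. L. Panebianco, A formula for the relative entropy in chiral CFT, arXiv:1911.10136.
8. N. Lashkari, Relative entropies in conformal field theory, arXiv:1404.3216.
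9. Yihao Wang, J. Zhang, Subsystem quantum Rényi-Bhattacharyya distance in 2D CFTs and its holographic applications, arXiv:2610.25685.
10. X. Zhang, J. Zhang, Holographic Rényi fidelity between thermal states on an interval, arXiv:2612.46048.
11. C. Fewster, S. Hollands, Probability distributions for the stress tensor in conformal field theories, Lett. Math. Phys. 109 (2019) 747.
12. Yilin Wang, Equivalent descriptions of the Loewner energy, Invent. Math. 218 (2019) 573.
13. D. Buchholz, H. Schulz-Mirbach, Haag duality in conformal quantum field theory, Rev. Math. Phys. 2 (1990) 105.
14. M. Moosa, P. Rath, V. Su, A Rényi quantum null energy condition: proof for free field theories, JHEP 01 (2021) 064.
15. Y. Kawahigashi, R. Longo, Classification of local conformal nets. Case $c<1$, Ann. of Math. 160 (2004) 493.
16. P. Camassa, R. Longo, Y. Tanimoto, M. Weiner, Thermal states in conformal QFT. II, arXiv:1109.2064.
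17. M. Terp, $L^p$ spaces associated with von Neumann algebras, notes, Copenhagen University, 1981.
18. M. Junge, Q. Xu, Noncommutative Burkholder/Rosenthal inequalities, Ann. Probab. 31 (2003) 948.
19. H. Kosaki, Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces, J. Funct. Anal. 56 (1984) 29.
20. H. Kosaki, Applications of uniform convexity of noncommutative $L^p$-spaces, Trans. Amer. Math. Soc. 283 (1984) 265.
21. L. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed., AMS, 2006.
22. Y. Tanimoto, Ground state representations of some non-rational conformal nets, arXiv:1807.11723.
23. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
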